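# Optimal pump modulation for Kerr-assisted ground-state cooling in cavity magnomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-Kerr nonlinearity of a magnon mode has been proposed as a source of squeezing that cancels Stokes scattering when the sidebands are unresolved. With one pump tone, however, the squeezing has the wrong phase and the backaction limit is unchanged. Here we optimize over all periodic pump waveforms. Let $K$ be the peak Kerr shift, $\gamma_m$ the magnon damping rate and $\omega_b$ the mechanical frequency. At weak coupling, the lowest ratio of Stokes rate to net cooling rate is exactly $\frac12[\sqrt{1+(\gamma_m-K)^2/\omega_b^2}-1]$ for $K<\gamma_m$, and zero otherwise. Fast phase modulation at constant magnon number approaches this value, with no external parametric drive, squeezed input or auxiliary mode. For $K>\gamma_m$ we also find the largest cooling rate compatible with vanishing Stokes scattering, which fixes the optimal phonon number at high cooperativity. Finally, we show that the residual heating falls at best as the inverse square of the modulation rate, and we give conditions under which the microwave cavity can or cannot lower the limit.

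## 1. Introduction

Preparing a massive oscillator in its ground state is the first step in most quantum experiments on mechanical motion [1]. In sideband cooling, Stokes scattering leaves a backaction occupancy of at least $\frac12[\sqrt{1+\gamma^2/\omega_b^2}-1]$, where $\gamma$ is the amplitude damping rate of the driven mode [2,3]. This exceeds one phonon when $\gamma>2\sqrt2\,\omega_b$. The limit can be overcome by injecting squeezed light [4,5], or by squeezing the driven mode with a separate parametric pump [6–8].

In cavity magnomechanics (CMM), the driven mode is a magnon mode that couples to a vibration by magnetostriction [9,10]. Asjad, Li, Zhu and You [11] proposed to take the squeezing from the magnon self-Kerr effect. They found complete Stokes suppression at a Kerr shift equal to $\gamma_m$, and concluded that the microwave cavity only hinders cooling. Their optimization treats the squeezing phase as free. For a single tone, however, this phase is tied to that of the magnomechanical coupling. Work on Kerr optomechanics shows that a single tone then improves the cooling rate but not the backaction limit [12–14]. The remedies offered there are injected squeezing [13] and a nonlinear Josephson drive [14].

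Schemes with more tones or more modes have also been studied. Bothner *et al.* demonstrated four-wave cooling in a sideband-resolved Kerr circuit [15]. Closest to our scheme, Xu, Cui and Li generate magnon squeezing with two tones, and use a separate cavity pump, to cool center-of-mass motion [16]. Fan *et al.* use a Kerr magnon as an auxiliary mode [17], and Jansen *et al.* use a modulated pump together with an auxiliary mechanical mode [18]. To our knowledge, the best cooling that a Kerr mode can provide by itself, over all pump waveforms, has not been determined.

Here we determine it, in the linearized weak-coupling theory used in Ref. [11]. We prove a lower bound on the backaction occupancy for every periodic pump, and construct phase-modulated pumps that approach it. Ground-state cooling turns out to be possible precisely when $K>\gamma_m-2\sqrt2\,\omega_b$. This is a weaker requirement than the value $K=\gamma_m$ of Ref. [11]. We then obtain the optimal Stokes-free cooling rate, again with matching bound and construction.

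## 2. The model

We take the CMM system of Ref. [11], with cavity mode $a$, magnon mode $m$ and mechanical mode $b$, and let the drive depend on time. In a frame rotating at a reference frequency $\omega_0$,

$$
\begin{aligned}
H/\hbar={}&\Delta_a a^\dagger a+\Delta_m m^\dagger m+\omega_b b^\dagger b+g(a^\dagger m+am^\dagger)\\
&+G_0m^\dagger m(b+b^\dagger)+\xi m^{\dagger2}m^2+i[E(t)m^\dagger-E^*(t)m].
\end{aligned}\tag{1}
$$

Normal ordering of the Kerr term only shifts $\Delta_m$. The amplitude damping rates are $\gamma_a,\gamma_m,\gamma_b$. The cavity and magnon baths are in vacuum, and the mechanical bath has occupancy $n_b$.

Let $\alpha,\alpha_a,\beta$ be the mean amplitudes of $m,a,b$. Then

$$
\dot\alpha=-[\gamma_m+i(\Delta_m+2\xi|\alpha|^2+2G_0\,\mathrm{Re}\,\beta)]\alpha-ig\alpha_a+E(t),\tag{2}
$$

while $\alpha_a$ and $\beta$ obey damped linear equations driven by $\alpha$ and $|\alpha|^2$. Any smooth periodic $\alpha(t)$ therefore fixes periodic $\alpha_a$ and $\beta$, and Eq. (2) gives the drive that produces it. We call $\alpha(t)$ the pump and denote its period by $2\pi/\Omega$. The only resource constraint is a cap on the magnon number,

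$$
|\alpha(t)|^2\le n_0,\qquad K\equiv2|\xi|n_0,\qquad G_*\equiv G_0\sqrt{n_0}.\tag{3}
$$

The fluctuations obey the linearized quantum Langevin equations (QLEs)

$$
\begin{aligned}
\dot a&=-(\gamma_a+i\Delta_a)a-igm+\sqrt{2\gamma_a}\,a_{in},\\
\dot m&=-(\gamma_m+i\Delta)m-iga+\zeta m^\dagger-iG(b+b^\dagger)+\sqrt{2\gamma_m}\,m_{in},\\
\dot b&=-(\gamma_b+i\omega_b)b-iF+\sqrt{2\gamma_b}\,b_{in},
\end{aligned}\tag{4}
$$

where $F=G^*m+Gm^\dagger$ and

$$
G=G_0\alpha,\qquad \zeta=-2i\xi\alpha^2,\qquad \Delta=\Delta_m+4\xi|\alpha|^2+2G_0\,\mathrm{Re}\,\beta .\tag{5}
$$

We consider only stable pumps, for which the $(a,m)$ equations without mechanical coupling are exponentially stable. For $K<\gamma_m$ every pump is stable, because the squared norm of a homogeneous solution decays at a rate of at least $2\min(\gamma_m-K,\gamma_a)$.

## 3. Phase-modulation enhanced mechanical cooling

At weak coupling, the stationary phonon number is [2,3]

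$$
N_{st}=\frac{2\gamma_bn_b+A_+}{2\gamma_b+\Gamma},\qquad\Gamma=A_--A_+ .\tag{6}
$$

With $I_T=\int_0^Te^{i\omega_bt}F\,dt$ evaluated without mechanical coupling, the Stokes and anti-Stokes rates are $A_+=\lim\langle I_T^\dagger I_T\rangle/T$ and $A_-=\lim\langle I_TI_T^\dagger\rangle/T$.

Equation (6) requires that $2\omega_b/\Omega$ is not an integer, since otherwise the pump also drives the vibration parametrically. We assume this whenever we use Eq. (6). The bounds on $A_\pm$ below hold for every $\Omega$.

To evaluate the rates, let $u_j,v_j$ ($j=m,a$) be the periodic solution of

$$
\begin{aligned}
\dot u_m&=(\gamma_m+i\Delta-i\omega_b)u_m+igu_a-\zeta^*v_m-G^*,\\
\dot v_m&=(\gamma_m-i\Delta-i\omega_b)v_m-igv_a-\zeta u_m-G,\\
\dot u_a&=(\gamma_a+i\Delta_a-i\omega_b)u_a+igu_m,\\
\dot v_a&=(\gamma_a-i\Delta_a-i\omega_b)v_a-igv_m .
\end{aligned}\tag{7}
$$

It exists and is unique, because Eq. (7) is the adjoint of a stable system. By Eq. (4), the operator $Z=e^{i\omega_bt}\sum_j(u_jj+v_jj^\dagger)$ satisfies

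$$
\dot Z=-e^{i\omega_bt}F+e^{i\omega_bt}\sum_j\sqrt{2\gamma_j}\,(u_jj_{in}+v_jj_{in}^\dagger).
$$

Since $Z$ has bounded variance, integrating gives

$$
A_-=2\sum_j\gamma_j\overline{|u_j|^2},\qquad A_+=2\sum_j\gamma_j\overline{|v_j|^2},\tag{8}
$$

where a bar denotes the average over a period. Unless stated otherwise we set $g=0$, so that $u_a=v_a=0$, and write $u,v$ for $u_m,v_m$.

For constant coefficients and real $G$, Eq. (7) reproduces the known spectrum [11,14],

$$
A_\pm=2\gamma_mG^2\,\frac{(\gamma_m+\mathrm{Re}\,\zeta)^2+(\Delta+\mathrm{Im}\,\zeta\mp\omega_b)^2}{|(\gamma_m-i\omega_b)^2+\Delta^2-|\zeta|^2|^2}.\tag{9}
$$

Stokes cancellation needs $\mathrm{Re}\,\zeta=-\gamma_m$. For a single tone, real $G$ means real $\alpha$, so $\mathrm{Re}\,\zeta=0$ by Eq. (5). The optimal phase of Ref. [11] is thus unavailable, and $A_+/\Gamma$ cannot fall below the linear limit at any Kerr strength.

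**The backaction limit.** Our first result is that, over all pumps obeying Eq. (3) and having $\Gamma>0$,

$$
\boxed{\;\inf\frac{A_+}{\Gamma}=N_K\equiv\frac12\left[\sqrt{1+\frac{\max(\gamma_m-K,0)^2}{\omega_b^2}}-1\right].\;}\tag{10}
$$

We first prove $A_+\ge N_K\Gamma$, keeping the cavity for later use. Only the case $\gamma'\equiv\gamma_m-K>0$ needs proof. Define $x_j=u_j+v_j^*$ and $y_j=u_j-v_j^*$, so that

$$
A_-+A_+=\sum_j\gamma_j\overline{(|x_j|^2+|y_j|^2)},\qquad\Gamma=2\sum_j\gamma_j\overline{\mathrm{Re}(x_jy_j^*)} .
$$

The coupling $G(t)$ cancels from the equations for $y_j$:

$$
\begin{aligned}
\dot y_m&=(\gamma_m+i\Delta)y_m+igy_a+\zeta^*y_m^*-i\omega_bx_m,\\
\dot y_a&=(\gamma_a+i\Delta_a)y_a+igy_m-i\omega_bx_a .
\end{aligned}
$$

The derivative of $|y_m|^2+|y_a|^2$ averages to zero. The detunings and $g$ do not contribute to it, and $|\zeta|\le K$. Hence

$$
-\omega_b\sum_j\overline{\mathrm{Im}(x_jy_j^*)}\ \ge\ \gamma'\,\overline{|y_m|^2}+\gamma_a\overline{|y_a|^2}.\tag{11}
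$$

For real $\sigma$ and $\lambda$, completing the square in $x_j$ gives

$$
\gamma_j|x_j|^2-2\sigma\gamma_j\mathrm{Re}(x_jy_j^*)+2\lambda\,\mathrm{Im}(x_jy_j^*)\ge-\Big(\gamma_j\sigma^2+\frac{\lambda^2}{\gamma_j}\Big)|y_j|^2 .
$$

Take $\sigma=2N_K+1$ and $\lambda=\gamma_m\gamma'/\omega_b$, sum over $j$, average, and use Eq. (11). The coefficient of $\overline{|y_m|^2}$ is

$$
\gamma_m(1-\sigma^2)-\frac{\lambda^2}{\gamma_m}+\frac{2\lambda\gamma'}{\omega_b}=0 ,
$$

and what remains is

$$
2(A_+-N_K\Gamma)\ \ge\ \frac{\gamma_a\gamma'}{\omega_b^2}\left(\gamma_m+K-\frac{\gamma_m^2\gamma'}{\gamma_a^2}\right)\overline{|y_a|^2}.\tag{12}
$$

For $g=0$ the right side vanishes, which proves the bound. Equation (6) then gives $N_{st}\ge\min(n_b,N_K)$. The proof used only $|\zeta(t)|\le K$. It therefore also covers an external parametric drive of that strength, with arbitrarily modulated coupling and detuning.

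**Pumps that approach the limit.** Take $\alpha=\sqrt{n_0}\,e^{i\theta(t)}$. The radiation-pressure-like force $G_0|\alpha|^2$ is then constant, so $\beta$ and $\Delta$ are constant and no coherent vibration is excited. Flat envelopes were used for a related purpose in Ref. [19]. The value of $\Delta$ is set freely by $\omega_0$, and the required drive is

$$
E(t)=[\gamma_m+i(\Delta-2\xi n_0+\dot\theta)]\,\alpha(t).\tag{13}
$$

The mean coupling and mean squeezing are

$$
\bar G=G_*\mu_1,\qquad\bar\zeta=-2i\xi n_0\mu_2,\qquad\mu_k=\overline{e^{ik\theta}} .
$$

They depend on different moments of the phase, and this unlocks their relative phase. Every pair with

$$
|\mu_2-\mu_1^2|<1-|\mu_1|^2\tag{14}
$$

is produced by a smooth modulation. This is the Carathéodory–Toeplitz condition for two moments [20], and the waveform can be built as follows.

Choose $c<1$ so close to 1 that $\nu_k=\mu_k/c^k$ still obey Eq. (14). The chord through $\nu_1$ in direction $e^{i\psi}$ meets the unit circle at $\nu_1\pm s_\pm e^{i\psi}$, where $s_+s_-=1-|\nu_1|^2$. Give these points the weights $s_\mp/(s_++s_-)$. Their first moment is $\nu_1$, and their second is $\nu_1^2+e^{2i\psi}(1-|\nu_1|^2)$. A mixture of two perpendicular chords therefore has moments $\nu_1,\nu_2$.

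Convolving this distribution with the Poisson kernel of radius $c$ gives a smooth positive density $f(\theta)$ with moments $\mu_1,\mu_2$. Finally, solve $\dot\theta=\Omega/[2\pi f(\theta)]$. Then $e^{i\theta}$ has period $2\pi/\Omega$, and the time spent at each phase is proportional to $f$.

For large $\Omega$ the QLEs may be replaced by their averages, by the following standard argument. Let $\dot z=M(\Omega t)z+h(\Omega t)$ have periodic coefficients, with $\bar M$ stable. Let $P,Q$ be periodic primitives of $M-\bar M$ and $h-\bar h$ with respect to $\Omega t$. The substitution $z=(1+P/\Omega)\tilde z+Q/\Omega$ gives

$$
\dot{\tilde z}=[\bar M+O(\Omega^{-1})]\tilde z+\bar h+O(\Omega^{-1}).
$$

A quadratic Lyapunov function for $\bar M$ then shows that the system is exponentially stable for large $\Omega$. Its periodic solution is $-\bar M^{-1}\bar h+O(\Omega^{-1})$. We apply this to Eq. (4), and to Eq. (7) in reversed time.

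Now pick $0\le k<K$ with $k\le\gamma_m$, and set

$$
\bar\zeta=-k,\qquad 0<\mu_1<\sqrt{\tfrac12\left(1-k^2/K^2\right)},\qquad\Delta=\sqrt{(\gamma_m-k)^2+\omega_b^2}.\tag{15}
$$

These values satisfy Eq. (14) for either sign of $\xi$. The averaged magnon drift matrix has trace $-2\gamma_m$ and determinant $\gamma_m^2+\Delta^2-k^2>0$, so it is stable. By Eq. (9), as $\Omega\to\infty$,

$$
\frac{A_+}{\Gamma}\to\frac12\left[\sqrt{1+(\gamma_m-k)^2/\omega_b^2}-1\right].
$$

Letting $k\to\min(K,\gamma_m)$ completes the proof of Eq. (10). For $K=0$ a single tone suffices.

Since $N_{st}\to A_+/\Gamma$ as $\gamma_b\to0$, a vibration with $n_b\ge1$ and a sufficiently high quality factor can be cooled to $N_{st}<1$ if and only if

$$
K>\gamma_m-2\sqrt2\,\omega_b .\tag{16}
$$

**The largest Stokes-free cooling rate.** Equation (15) shows that coupling and squeezing compete for the same magnons. Our second result solves this trade-off. Let $\xi>0$, as in Ref. [11], and put $\rho=\gamma_m/K$. Over all sequences of pumps with $A_+\to0$, the largest limiting value of $\Gamma$ is

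$$
\boxed{\;\Gamma_{\max}=\eta(\rho)\,\frac{G_*^2}{\gamma_m},\qquad\eta(\rho)=\max_{0\le\tau<1/\rho}\frac{(1+\tau^2)^{-1}-\rho^2}{1-\rho\tau}\;}\tag{17}
$$

for $\rho<1$, and $\Gamma_{\max}=0$ for $\rho\ge1$.

To prove the upper bound, we use three consequences of Eq. (7), none of which contains $\Delta(t)$:

$$
\begin{aligned}
\tfrac12\tfrac{d}{dt}|u|^2&=\gamma_m|u|^2-\mathrm{Re}(\zeta uv^*)-\mathrm{Re}(Gu),\\
\tfrac12\tfrac{d}{dt}|v|^2&=\gamma_m|v|^2-\mathrm{Re}(\zeta uv^*)-\mathrm{Re}(Gv^*),\\
\tfrac{d}{dt}(uv)&=2(\gamma_m-i\omega_b)uv-\zeta^*v^2-G^*v-\zeta u^2-Gu .
\end{aligned}\tag{18}
$$

Let $\|\cdot\|$ denote the root mean square over a period. Subtracting the first two lines and averaging gives

$$
\Gamma=2\,\overline{\mathrm{Re}[G(u-v^*)]},\qquad\text{hence}\qquad\|u\|\le\|v\|+G_*/\gamma_m .\tag{19}
$$

Along the sequence $\|v\|\to0$, so $\|u\|$ is bounded. Put $R=|u|$ and $z=\alpha u/(\sqrt{n_0}R)$, with $z=0$ where $u=0$. Then $|z|\le1$, $Gu=G_*Rz$ and $\zeta u^2=-iKR^2z^2$.

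The time spent at each $(R,z)$ defines a probability distribution for each pump. Because $\overline{R^2}$ is bounded, a subsequence converges weakly, together with its first moments in $R$. We denote expectations in the limit by $\mathbb E$.

Let $\varphi$ be smooth with compact support in $(0,\infty)$, and let $\Phi'=\varphi$. The derivatives of $\Phi(|u|^2)$ and $\varphi(|u|^2)uv$ average to zero. In these derivatives, every term containing $v$ is bounded by a constant times $|v|+|v|^2$, and so drops out in the limit. Equation (18) leaves

$$
\mathbb E\big[\varphi(R^2)(\gamma_mR^2-G_*R\,\mathrm{Re}\,z)\big]=0,\qquad\mathbb E\big[\varphi(R^2)(G_*Rz-iKR^2z^2)\big]=0 .
$$

As $\varphi$ is arbitrary, these identities hold conditionally on almost every $R>0$. With $p=\gamma_mR/G_*$ and some real $\tau$, the conditional moments $\nu_k=\mathbb E[z^k|R]$ are

$$
\nu_1=p(1-i\tau),\qquad\nu_2=-i\rho(1-i\tau).\tag{20}
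$$

Since $|z|\le1$, we have $|\nu_2-\nu_1^2|\le\mathbb E[|z-\nu_1|^2\,|R]\le1-|\nu_1|^2$. Squaring gives

$$
2p^2(1+\tau^2)(1-\rho\tau)\le1-\rho^2(1+\tau^2),\qquad p^2(1+\tau^2)\le1 .\tag{21}
$$

If $\rho\tau\ge1$, these two inequalities imply $(1-\rho\tau)^2+\rho^2\le0$, which is impossible. So $\rho\tau<1$, and for $\rho\ge1$ no $p>0$ is allowed. For $\rho<1$, replacing a negative $\tau$ by $|\tau|$ only weakens the bound on $p$, and therefore $2p^2\le\eta(\rho)$. Equation (19) now yields

$$
\lim\Gamma=2G_*\mathbb E[R\,\mathrm{Re}\,z]=\frac{G_*^2}{\gamma_m}\,\mathbb E[2p^2]\le\Gamma_{\max}.
$$

To approach the bound, take the maximizing $\tau\ge0$ and any $p>0$ with $2p^2<\eta$. Both inequalities (21) then hold strictly, so the moments (20) satisfy Eq. (14) and are realized by a phase modulation. Set $\Delta=\omega_b+\gamma_m\tau$. The averaged magnon drift has determinant $\omega_b^2+2\omega_b\gamma_m\tau>0$ and is stable. The averaged Eq. (7) is solved by $u=G_*p/\gamma_m$ and $v=0$. Hence

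$$
A_+=O(\Omega^{-2}),\qquad\Gamma\to2p^2G_*^2/\gamma_m ,
$$

which proves Eq. (17). For $\xi<0$ the upper bound is the same, with $\tau\to-\tau$, and the choice $\tau=0$ achieves $1-\rho^2$ in place of $\eta$.

For $\rho<1$ one has $1-\rho^2\le\eta\le1$. The first inequality follows from $\tau=0$. The second follows because Eq. (20) gives $|\nu_2-\nu_1^2|=|\nu_1|\,|\nu_1+i\rho/p|\ge p^2$. Thus at most half of the resolved-sideband rate $2G_*^2/\gamma_m$ is available without Stokes scattering. At the operating point $K=\gamma_m$ of Ref. [11], none of it is.

Equation (17) also gives the optimum at finite temperature. Let $K>\gamma_m$, $\xi>0$ and $C=G_*^2/(\gamma_m\gamma_b)$. As $\gamma_b\to0$ with the other parameters fixed,

$$
\inf N_{st}=\frac{2n_b}{\eta(\rho)\,C}\,[1+o(1)].\tag{22}
$$

The pumps above achieve this once $\Omega$ is so large that $A_+\ll\gamma_bn_b$. Conversely, Eq. (19) gives $\Gamma\le2G_*(G_*/\gamma_m+2\|v\|)$, while Eq. (6) gives $2\gamma_m\|v\|^2\le N_{st}(2\gamma_b+\Gamma)$. So $N_{st}\to0$ forces $A_+\to0$, and Eq. (17) applies.

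**Finite modulation rate.** The scaling $A_+=O(\Omega^{-2})$ cannot be improved. For a nonvanishing pump $\alpha=|\alpha|e^{i\theta}$, let $\delta(t)=\mathrm{Im}(E/\alpha)$ be its instantaneous detuning from the Kerr-shifted magnon frequency, and let $B=\max|\delta|>0$. Then, at any Kerr strength,

$$
A_+\ge\tfrac12\Big[\sqrt{1+\gamma_m^2/B^2}-1\Big]\,\Gamma .\tag{23}
$$

To see this, put $w_\pm=ue^{i\theta}\pm ve^{-i\theta}$. Equations (2), (5) and (7) give

$$
\dot w_-=(\gamma_m-i\omega_b)w_-+i\delta w_+,\qquad\text{so}\qquad\overline{\delta\,\mathrm{Im}(w_+w_-^*)}=\gamma_m\overline{|w_-|^2}.
$$

Also $A_-+A_+=\gamma_m\overline{(|w_+|^2+|w_-|^2)}$ and $\Gamma=2\gamma_m\overline{\mathrm{Re}(w_+w_-^*)}$. Now average $|w_+-(\sigma+i\ell)w_-|^2\ge0$ with $\ell=\gamma_m\delta/B^2$, and use $\ell^2\le\gamma_m^2/B^2$. The result is

$$
A_-+A_+-\sigma\Gamma\ge\gamma_m\big(1-\sigma^2+\gamma_m^2/B^2\big)\overline{|w_-|^2}.
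$$

Choosing $\sigma^2=1+\gamma_m^2/B^2$ gives Eq. (23). For our pumps $B=O(\Omega)$, so the modulation rate takes over the role that $\omega_b$ plays in the usual sideband condition.

**Finite coupling.** The construction does not rely on weak coupling, since averaging applies equally to the covariance matrix of Eq. (4). Take $\bar G>0$ and, for $r>0$,

$$
\bar\zeta=-\gamma_m+\tfrac i2\omega_b(r-1/r),\qquad\Delta=\tfrac12\omega_b(r+1/r).
$$

Let $X,Y$ and $q,p_b$ be the magnon and mechanical quadratures, with vacuum variance $1/2$. In the high-$Q$ limit $\gamma_b\to0$ at fixed $\Lambda=\gamma_b(2n_b+1)$, the averaged drift is

$$
\dot X=-2\gamma_mX+r\omega_bY,\quad\dot Y=-\frac{\omega_b}{r}X-2\bar Gq,\quad\dot q=\omega_bp_b,\quad\dot p_b=-\omega_bq-2\bar GX .
$$

The diffusion matrix is $\mathrm{diag}(\gamma_m,\gamma_m,\Lambda,\Lambda)$. With $\epsilon=4r\bar G^2/\omega_b^2$, the characteristic polynomial is $(s^2+2\gamma_ms+\omega_b^2)(s^2+\omega_b^2)-\epsilon\omega_b^4$. By the Routh–Hurwitz criterion, it is stable exactly for $0<\epsilon<1$.

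The stationary covariances $V$ follow by elimination. The equations for $V_{qq}$ and $V_{p_bp_b}$ give $V_{qp_b}=-\Lambda/2\omega_b$ and $V_{Xp_b}=\Lambda/2\bar G$. Those for $V_{YY}$ and $V_{Yp_b}$ then give

$$
\omega_bV_{XY}=\frac{r\gamma_m+(2-\epsilon)\Lambda}{2(1-\epsilon)} ,
$$

and the remaining ones give

$$
V_{qq}=\frac{\gamma_m\Lambda}{2r\bar G^2}+\frac1{4r}+\frac{\omega_bV_{XY}}{2\gamma_m},\qquad V_{p_bp_b}-V_{qq}=-\frac{\epsilon(r+\Lambda/\gamma_m)}{4(1-\epsilon)} .
$$

The phonon number for $\Omega\to\infty$ is therefore

$$
N=\frac{\gamma_m\Lambda}{2r\bar G^2}+\frac{(r-1)^2}{4r}+\frac{r\epsilon+(4-3\epsilon)\Lambda/\gamma_m}{8(1-\epsilon)} .\tag{24}
$$

Consider the unresolved example of Ref. [11], with $\gamma_m=5\omega_b$, $\bar G=0.1\omega_b$, $\gamma_b=10^{-5}\omega_b$ and $n_b=100$. The single-tone backaction limit is $2.05$. Equation (24) gives $N\simeq0.51$ at $r=1$, which realizes the value quoted in Ref. [11], and $N\simeq0.38$ at $r=1.7$. Both settings satisfy Eq. (14) for $K=6\omega_b$ and $\mu_1^2=0.1$. This comparison is at equal effective coupling, and the modulated pump needs more magnons to supply it.

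**The microwave cavity.** Equation (12) shows that the cavity cannot lower the limit $N_K$, for any $g$, $\Delta_a$ and pump, if $K<\gamma_m$ and

$$
\gamma_a\ge\gamma_m\sqrt{\frac{\gamma_m-K}{\gamma_m+K}} .\tag{25}
$$

A narrow cavity does help, as is known for coupled optical cavities [21]. Take a single tone weak enough that $\zeta$ is negligible. Set $\Delta=L$, $g^2=\kappa L^2$ and $\Delta_a=d+\kappa L$, with $\kappa>0$. As $L\to\infty$, Eq. (7) gives

$$
A_\pm\to\frac{2|G|^2\kappa(\gamma_a+\kappa\gamma_m)}{(\gamma_a+\kappa\gamma_m)^2+[d\pm(1+\kappa)\omega_b]^2}.
$$

These are the rates of a linear mode with damping $(\gamma_a+\kappa\gamma_m)/(1+\kappa)$. For small $\kappa$, the optimal ratio $A_+/\Gamma$ approaches $\frac12[\sqrt{1+\gamma_a^2/\omega_b^2}-1]$. This lies below $N_K$ whenever $\gamma_a<\gamma_m-K$. The adverse role of the cavity found in Ref. [11] is thus not general. The two criteria coincide at $K=0$, and we leave the interval between them open for $K>0$.

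Lastly, we consider feasibility. Reference [11] estimates $\xi/2\pi\simeq6.4\times10^{-9}$ Hz, $n_0\simeq10^{15}$ and $\omega_b/2\pi\simeq10$ MHz for a YIG sphere, so that $K\simeq1.28\,\omega_b$. For $\gamma_m=\omega_b$, phase modulation removes the single-tone limit of $0.21$ phonons, with $\eta\simeq0.42$. For $\gamma_m=3\omega_b$, it lowers the limit from $1.08$ to about $0.5$. For $\gamma_m=5\omega_b$, Eq. (16) requires $K>2.17\,\omega_b$.

The price is a drive amplitude that grows with $\Omega$, and Eq. (23) shows that some such growth is unavoidable. The modulation must also stay slow compared with the magnon frequency and the spacing to other modes, which Eq. (1) omits. The stability established here is that of small fluctuations about the chosen orbit.

## 4. Conclusions

We have found the backaction limit of a Kerr magnon mode over all periodic pump waveforms. A single tone leaves the linear limit unchanged. The best waveforms replace the linewidth $\gamma_m$ by $\max(\gamma_m-K,0)$, which matches an ideal parametric drive of the same strength, and phase modulation at constant magnon number is enough to approach this value. For $K>\gamma_m$, the optimal Stokes-free rate is $\eta G_*^2/\gamma_m$, and the optimal phonon number at high cooperativity is $2n_b/(\eta C)$.

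The optimality statements concern the linearized weak-coupling theory. They do not cover strong pulses [22], or the phonon number under pumps that resonate parametrically with the vibration. Nothing in the derivation is specific to magnons, so the results apply equally to Kerr cavities in superconducting optomechanics [12,15].

## References

[1] M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).

[2] I. Wilson-Rae, N. Nooshi, W. Zwerger, and T. J. Kippenberg, Phys. Rev. Lett. **99**, 093901 (2007).

[3] F. Marquardt, J. P. Chen, A. A. Clerk, and S. M. Girvin, Phys. Rev. Lett. **99**, 093902 (2007).

[4] M. Asjad, S. Zippilli, and D. Vitali, Phys. Rev. A **94**, 051801(R) (2016).

[5] J. B. Clark *et al.*, Nature **541**, 191 (2017).

[6] M. Asjad, N. Etehadi Abari, S. Zippilli, and D. Vitali, arXiv:1906.00837.

[7] J.-H. Gan *et al.*, arXiv:1910.05244.

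[8] H.-K. Lau and A. A. Clerk, Phys. Rev. Lett. **124**, 103602 (2020).

[9] X. Zhang, C.-L. Zou, L. Jiang, and H. X. Tang, Sci. Adv. **2**, e1501286 (2016).

[10] X. Zuo *et al.*, arXiv:2310.19237.

[11] M. Asjad, J. Li, S.-Y. Zhu, and J. Q. You, Fundamental Research **3**, 3 (2023); arXiv:2203.10767.

[12] D. Zoepfl *et al.*, Phys. Rev. Lett. **130**, 033601 (2023).

[13] N. Diaz-Naufal *et al.*, arXiv:2410.15435.

[14] S. Sengupta, B. Kubala, J. Ankerhold, and C. Padurariu, arXiv:2511.10318.

[15] D. Bothner, I. C. Rodrigues, and G. A. Steele, arXiv:2104.02511.

[16] J. Xu, X. Cui, and G. Li, arXiv:2504.06484.

[17] X.-H. Fan, Q.-G. Chen, J. Chen, and W. Xiong, arXiv:2508.09725.

[18] M. H. Jansen, R. Burgwal, and E. Verhagen, arXiv:2611.21110.

[19] S. K. Steinke, K. C. Schwab, and P. Meystre, arXiv:1304.6779.

[20] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).

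[21] Y.-C. Liu, Y.-F. Xiao, X. Luan, Q. Gong, and C. W. Wong, Phys. Rev. A **91**, 033818 (2015).

[22] S. Machnes *et al.*, Phys. Rev. Lett. **108**, 153601 (2012).
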